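\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Cell structure of the cubic periodic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curve $\cS_p$, $p\geq2$, of monic centered cubic polynomials with a marked critical point of period $p$. It consists of a compact connectedness locus and finitely many escape regions. We show the following.

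$\bullet$ The regulated Jordan curves in the connectedness locus together form a finite graph. This graph is the $1$-skeleton of a cell subdivision of the compactified curve, with one $2$-cell for each escape region.

$\bullet$ The kneading sequence changes across every edge of this graph.

The first result proves a conjecture of Milnor. Local connectivity of the Mandelbrot set is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

A cubic polynomial with a marked critical point can be put in the form
$$f_\lambda(z)=z^3-3a^2z+2a^3+v,\qquad \lambda=(a,v)\in\C^2 .$$
Here $a$ is the {\it marked} critical point and $c=-a$ is the {\it free} one. The {\it co-critical point} $c'=2a$ has the same image as $c$. The {\it periodic curve} $\cS_p$, introduced by Milnor \cite{M1}, is the set of $\lambda$ for which $a$ has exact period $p$. Its {\it connectedness locus} $\cC$ consists of the parameters for which the orbit of $c$ is bounded. The components of $\cS_p\setminus\cC$ are the {\it escape regions}. Each of them is a punctured disk, and filling in the punctures gives a closed surface $\overline{\cS}_p$.

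The set $\cC$ plays the role of the Mandelbrot set, but it lies on a surface whose genus grows rapidly with $p$. This paper is about the way in which $\cC$ carries the topology of that surface.

\subsection{What is known} The earlier work closest to ours falls into four groups.

\vspace{4pt}
{\it Topology of the curve:} Milnor \cite{M1} showed that $\cS_p$ is smooth. Bonifant, Kiwi and Milnor \cite{BKM} described the escape regions and computed the Euler characteristic. Arfeux and Kiwi \cite{AK} proved that $\cS_p$ is connected.

\vspace{4pt}
{\it Hyperbolic components and rigidity:} The hyperbolic components in $\cC$ are Jordan disks. This is due to Faught and Roesch for $p=1$, see \cite{Ro}, and to Wang \cite{W} for all $p$. Kozlovski and van Strien \cite{KS} proved the rigidity of finitely renormalizable polynomials without neutral cycles. Gao and Peng \cite{GP} have extended this to maps with parabolic cycles.

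\vspace{4pt}
{\it Decompositions of parameter curves:} Bonifant and Milnor \cite{BM} constructed tessellations of $\overline{\cS}_p$ whose edges are parameter rays, so these edges lie outside $\cC$. Davis, Mukundan, Stoll and Tiozzo \cite{DMST} gave cell decompositions of marked cycle curves of quadratic maps, which are branched covers of a quadratic parameter plane.

\vspace{4pt}
{\it Arcs in the Mandelbrot set:} Arcs joining prescribed points of the Mandelbrot set were constructed by Branner and Douady \cite{BD}, and in greater generality by Kahn and by Riedl, see \cite{S,Ri}.

\subsection{Main results}

Each hyperbolic component $\cH\subset\cC$ contains a unique post-critically finite map, its {\it center}. The {\it radii} of $\cH$ are the images of the closed radii of $\overline\D$ under a Riemann map sending $0$ to the center. An arc or Jordan curve $\gamma\subset\cC$ is {\it regulated} if

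$\bullet$ for every hyperbolic component $\cH$, the set $\gamma\cap\overline\cH$ is contained in finitely many radii of $\cH$;

$\bullet$ $\gamma$ meets the closure of every other component of ${\rm int}\,\cC$ in a finite set.

\noindent The second condition is conjecturally empty. Milnor \cite{M2} made the following conjecture, which we paraphrase.

\begin{conj}[Milnor]\label{conj}
The surface $\overline{\cS}_p$ has a canonical cell subdivision. For $p\geq2$, its $1$-skeleton is the union of all regulated Jordan curves in $\cC$.
\end{conj}

The case $p=1$ is trivial, since $\cS_1\cong\C$. Our first result proves the conjecture.

\begin{thm}\label{main1}
Let $p\geq2$, and let $\Gamma_p$ be the union of all regulated Jordan curves in $\cC$. Then

1. $\Gamma_p$ is a finite connected graph and a deformation retract of $\cS_p$;

2. every component of $\overline{\cS}_p\setminus\Gamma_p$ is an open disk which contains exactly one escape region.
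\end{thm}

Each escape region has a {\it kneading sequence}, which records the position of the marked cycle relative to the two external rays that meet at $c$ (see Section \ref{rays}). A hyperbolic component is of {\it type A} if $c=a$ at its center, and of {\it type B} if $c$ is another point of the marked cycle there. Our second result relates the subdivision to the dynamics.

\begin{thm}\label{main2}
The cells on the two sides of any edge of $\Gamma_p$ contain escape regions with different kneading sequences. All centers of type A or B lie on $\Gamma_p$.
\end{thm}

As $0$-cells one may take these centers together with the branch points of $\Gamma_p$. The subdivision then involves no choices.

There are two difficulties. First, $\cC$ is not known to be locally connected, or even path connected. We collapse the components of the set of infinitely renormalizable parameters and construct a graph in the quotient. We then show that, wherever this graph passes through a collapsed set, it follows a copy of the real axis of the Mandelbrot set. So it can be lifted back to $\cC$.

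Second, even for a locally connected $\cC$, the graph could have a separating edge. Such an edge lies on no Jordan curve, and the conjecture would fail. To exclude this, we count how often the external angle of $c'$ winds around each vertex. The Euler characteristic of $\cS_p$ gives the total, and the centers of type B account for all of the excess. The angle therefore winds exactly once around every other vertex, and a descent argument finishes the proof.

\subsection{Organization of the paper}

Section \ref{rays} collects the facts on $\cS_p$, on rays and on rigidity that we use.

Sections \ref{small} and \ref{classes} treat the infinitely renormalizable maps, first in the dynamical plane and then in the parameter curve.

In Section \ref{quotient} we obtain a locally connected quotient of $\cC$, and in Section \ref{skeleton} we use it to construct the graph.

Section \ref{angle} contains the count of windings. Theorems \ref{main1} and \ref{main2} are deduced in Section \ref{final}.

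\subsection{Notations}

We fix $p\geq2$ and write $\cS=\cS_p$.

$a_j=f_\lambda^j(a)$, $j\in\mathbb Z/p\mathbb Z$: the marked cycle.

$J(f)$, $K(f)$: the Julia set and the filled Julia set of $f$.

$\cC^*$: the compact set of non-hyperbolic parameters, so $\partial\cC\subset\cC^*\subset\cC$.

$M$: the Mandelbrot set.

Preperiodic points and rays include the periodic ones.

\section{Rays and rigidity}\label{rays}

In this section, we recall the structure of the escape regions and the local stability of rays. We then put the rigidity theorem in the form that we need.

\subsection{The escape regions}

For $\lambda\notin\cC$, let $\Phi(\lambda)$ be the B\"ottcher coordinate of $c'$. The {\it co-critical angle} is $\theta(\lambda)=\frac1{2\pi}\arg\Phi(\lambda)\in\mathbb R/\mathbb Z$. The external ray of angle $\theta$ passes through $c'$. The rays of angles $\theta+\frac13$ and $\theta+\frac23$ meet at $c$ and cut the plane in two. The part which faces the arc $(\theta+\frac13,\theta+\frac23)$ does not contain $a$. Put $\kappa_j=1$ if $a_j$ lies in this part, and $\kappa_j=0$ otherwise. The {\it kneading sequence} $(\kappa_j)$ is constant on each escape region.

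\begin{fact}[\cite{M1,BKM}]\label{escape}
Let $d_p$ be the degree of the meromorphic function $a$ on $\overline\cS$.

1. On each escape region, $\Phi$ is a covering of $\C\setminus\overline\D$. Its degree is the order of the pole of $a$ at the puncture. These degrees add up to $d_p$.

2. At each puncture, $a_j/a$ tends to $1$ or to $-2$.

3. The Euler characteristic of $\cS$ is $(2-p)d_p$.
\end{fact}

For $\varepsilon>0$, put $\cS^\varepsilon=\cC\cup\{|\Phi|\leq1+\varepsilon\}$. This compact bordered surface is a deformation retract of $\cS$, and it shrinks to $\cC$ as $\varepsilon\to0$.

\subsection{Regular rays}

Suppose that $c$ is not attracted by the marked cycle. Then every component of the basin of this cycle has a B\"ottcher coordinate, and hence internal rays.

A preperiodic ray, external or internal, is {\it regular} at $\lambda$ if it lands at a point which falls on a repelling cycle, and none of its forward images (itself included) runs into $c$ or lands at $c$. We use the standard stability lemma of Douady and Hubbard \cite{DH1}, whose proof also applies to internal rays:

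{\it A regular ray stays regular for the nearby parameters at which it is defined, and its closure moves continuously. Whether two regular rays land together is locally independent of the parameter.}

A ray $R$ has {\it level} $n$ if $f_\lambda^{n+n!}(R)=f_\lambda^n(R)$. There are finitely many such rays, and their preimages have level $n+1$. Let $Z_n$ be the set of $\lambda\in\cS$ for which
$$f_\lambda^{n+n!}(c)=f_\lambda^n(c)\quad\text{or}\quad f_\lambda^{n!}\text{ has a fixed point of multiplier }1 .$$
This set is algebraic and misses the escape regions, so it is finite. The sets $Z_n$ increase, and their union $\cQ$ is countable. At any $\lambda\in\cC\setminus Z_n$, all rays of level $n$ are regular \cite[\S18]{M3}.

Let $\Omega_n\subset\cS$ be the open set on which all external rays of level $n$ are regular, and let $\Omega_n(\lambda)$ be its component containing $\lambda$.

For $\lambda\in\cC^*\setminus Z_n$, the {\it pattern of level $n$} consists of two lists of pairs of external angles of level $n$. The first contains the pairs whose rays land together. The second contains the pairs whose rays land at the ends of two internal rays of level $n$ in one Fatou component. By stability, the pattern is locally constant on $\cC^*\setminus Z_n$.

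\subsection{Rigidity}

A {\it renormalization} of $f_\lambda$ of period $q$ is a quadratic-like restriction $F=f_\lambda^q:U\to V$ with critical point $c$ and with connected filled Julia set. Let $\cI\subset\cC$ be the set of parameters which have renormalizations of infinitely many periods. The marked critical point is periodic, so $\lambda\in\cC\setminus\cI$ means that $f_\lambda$ is at most finitely renormalizable in the usual sense.

\begin{thm}[Kozlovski--van Strien]\label{ks}
Let $f,g$ be at most finitely renormalizable polynomials with connected Julia sets and no neutral cycles.

1. $J(f)$ is locally connected. Each of its points has arbitrarily small neighborhoods in $J(f)$ whose boundary is a finite set of preperiodic points.

2. A topological conjugacy between $f$ and $g$ which is conformal on the Fatou set is affine.
\end{thm}

See \cite[Theorems 1.1 and 1.2]{KS}, and \cite[Corollary 1.1]{GP} for this form of the second statement.

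\begin{lem}\label{rigid}
Let $\lambda,\mu\in\cC^*\setminus(\cQ\cup\cI)$ have the same patterns at all levels, and no neutral cycles. Then $\lambda=\mu$.
\end{lem}

\begin{proof}
Write $f=f_\lambda$ and $g=f_\mu$. We first show that two rays of angles $t,t'$ which land together for $f$ also land together for $g$. If one angle is rational, so is the other, and we use the patterns.

Suppose that both angles are irrational, and that the $g$-rays land at $z\neq z'$. Join $z$ to $z'$ by an arc in $K(g)$. If the arc meets the closure of a bounded Fatou component in more than one point, choose a preperiodic point on each of the two boundary arcs between the first and the last such point. Otherwise the arc lies in $J(g)$, and by Theorem \ref{ks} it contains a preperiodic point, which separates $z$ from $z'$. In both cases we obtain rational angles $s,s'$ that separate $t$ from $t'$, and whose rays land together or on the same bounded Fatou component. The same is then true for $f$. So the common landing point of the $f$-rays $t,t'$ is the landing point of $s$ or $s'$. This is impossible, since $t$ is irrational.

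By symmetry, $f$ and $g$ have the same landing relation. So the B\"ottcher conjugacy between the basins of infinity extends to a homeomorphism $J(f)\to J(g)$. On the boundary of each periodic bounded Fatou component, it commutes with angle doubling, so it preserves internal angles. We extend it by the B\"ottcher coordinates to these components, and by lifting to their preimages. The diameters of the components tend to zero, so we get a topological conjugacy which is conformal on the Fatou set. By Theorem \ref{ks} and the normalization, it is the identity.
\end{proof}

\section{Small Julia sets}\label{small}

In this section, we fix $\lambda_0\in\cI$, write $f=f_{\lambda_0}$, and consider a renormalization $F=f^q:U\to V$ with filled Julia set $K$. We cut $K$ out of $K(f)$ by rational rays, and we show that straightening is a local homeomorphism at $\lambda_0$.

We use three facts from \cite{Mc}. The first two are stated there for quadratic polynomials (see Theorems 7.6 and 7.3). They follow in the same way for $f$, from the general Theorems 5.11 and 6.13.

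\begin{fact}\label{mc}
1. $F$ is hybrid equivalent to an infinitely renormalizable quadratic polynomial. So there are renormalizations with filled Julia sets $K=K^1\supset K^2\supset\cdots$ and periods tending to infinity.

2. For $0<j<q$, the set $K\cap f^j(K)$ is empty or a fixed point of $F$.

3. A periodic point lies in only finitely many $K^m$ \cite[Theorem 7.8]{Mc}. In particular, $\cI\subset\cC^*\setminus\cQ$.
\end{fact}

\subsection{Wakes}

A {\it wake} of $K$ is an open sector disjoint from $K$, bounded by two rational external rays that land at the same point of $K$. This point is the {\it root} of the wake. The next lemma is close in spirit to the work of Levin and Przytycki \cite{LP}.

\begin{lem}\label{wakes}
There are a family $\cW$ of disjoint wakes covering $K(f)\setminus K$ and a map $\tau:\cW\to\cW$ with finite orbits, such that $F$ maps each $\partial W$ homeomorphically onto $\partial(\tau W)$ and sends the side of $W$ to the side of $\tau W$.
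\end{lem}

\begin{proof}
By straightening, there is a quasiconformal map $\psi:\C\setminus K\to\C\setminus\overline\D$ with $\psi\circ F=\psi^2$ near $K$. Let $h=\log|\psi|$, let $G$ be the Green function of $f$, and put $D=3^q=2^\sigma$. For $z\notin K(f)$, let $S(z)$ be the segment of external ray from $z$ down to the point $z^-$ with $G(z^-)=G(z)/D$.

The hyperbolic length of $S(z)$ is $\log D$ in $\C\setminus K(f)$, and at most $\log D$ in $\C\setminus K$. Hence, for $z$ near $K$,
\begin{equation}\label{diam}
{\rm diam}\,\psi(S(z))=O(h(z)).
\end{equation}
Fix a small $\eta>0$, and put $\Delta=G/\min(h,\eta)^\sigma$. Note that $\Delta\circ F=\Delta$ wherever $h\leq\eta/2$. We claim that, for some $\delta>0$,
\begin{equation}\label{down}
\Delta(z)<\delta\ \Longrightarrow\ \Delta(z^-)\leq\Delta(z).
\end{equation}
It suffices to show that $h(z^-)\geq h(z)/2$. If $h(z)\geq\eta$, then $G(z)$ is small. So $S(z)$ has small Euclidean diameter, and the inequality follows from the uniform continuity of $h$. If $h(z)<\eta$, choose $n$ with $2^nh(z)\in[\eta,2\eta)$. By (\ref{diam}), we have $h\circ F^n=2^nh$ on $S(z)$. Also $G(F^n(z))<\delta(2\eta)^\sigma$, so the previous argument applies to $F^n(z)$. This proves the claim.

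Choose $z_0\notin K(f)$ with $h(z_0)<\eta$, and decrease $\delta$ so that $\Delta(z_0)\geq\delta$. Let $r_j(t)$ be the point of potential $G(z_0)/D^j$ on the external ray $R(t)$. Consider the closed set
$$\Theta=\{t;\ \Delta(r_j(t))\geq\delta\text{ for all }j\geq0\}.$$
By (\ref{down}), the inequality for one $j$ implies it for all smaller $j$. The iterated preimages of $z_0$ in $U$ satisfy $\Delta\geq\delta$, so their angles accumulate on $\Theta$. Thus $\Theta\neq\emptyset$.

For $t\in\Theta$ we have $h(r_j(t))=O(2^{-j})$. By (\ref{diam}), the curve $\psi(R(t))$ converges to a point $x(t)\in\partial\D$, uniformly in $t$. The invariance of $\Delta$ shows that $D\Theta\subset\Theta$ and $x(Dt)=x(t)^2$. It also shows that both lifts to $U$ of the tail of a $\Theta$-ray are tails of $\Theta$-rays. So $x(\Theta)$ is closed and backward invariant under squaring, and therefore $x(\Theta)=\partial\D$. Since rays are disjoint, $x$ weakly preserves the cyclic order.

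Let $I=(s,t)$ be a complementary interval of $\Theta$. Then $x(s)=x(t)$. The rays $R(s)$ and $R(t)$ bound a region $W(I)\subset\C\setminus K$ whose $\psi$-image touches $\partial\D$ only at this point. Squaring is injective near that point, so $Ds\neq Dt$. A $\Theta$-ray between $Ds$ and $Dt$ would lift to one in $W(I)$. Hence $\tau I=(Ds,Dt)$ is again a complementary interval.

If $|I|<1/D$, then $|\tau I|=D|I|$. Only finitely many intervals have length at least $1/D$, so all $\tau$-orbits are finite. Thus $s$ and $t$ are rational. Their rays land on $K$ through the same prime end, hence at the same point by Lindel\"of's theorem. So $W(I)$ is a wake. Its root is preperiodic and therefore not critical for $F$, which gives the mapping property.

Finally, let $z\in K(f)\setminus K$. The set $K\cup\bigcup_{t\in\Theta}R(t)$ is closed. Let $O$ be the component of its complement that contains $z$. If $O\subset K(f)$, then $\partial O\subset K$, which is impossible as $K$ is full. So $O$ meets a ray with angle in some $I$, and $z\in O\subset W(I)$.
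\end{proof}

\subsection{Straightening}

For $\lambda$ in a small disk $N$ around $\lambda_0$, we have quadratic-like maps $F_\lambda=f_\lambda^q:U_\lambda\to V$ with filled Julia sets $K_\lambda$. Let $M_N\subset\cC$ be the set where $K_\lambda$ is connected, and let $\chi:M_N\to M$ be the straightening map.

By Douady and Hubbard \cite[Chapters II and IV]{DH2}, $\chi$ is continuous, and there are two possibilities. Either $\chi$ is constant on a neighborhood of $\lambda_0$ in $N$, or it is, near $\lambda_0$, a finite covering of a neighborhood of $\chi(\lambda_0)$ in $M$, ramified at most at $\lambda_0$.

\begin{pro}\label{localhomeo}
The map $\chi$ sends a neighborhood of $\lambda_0$ in $M_N$ homeomorphically onto a neighborhood of $\chi(\lambda_0)$ in $M$.
\end{pro}

\begin{proof}
Choose a small copy $M'\subset M$ containing $\chi(\lambda_0)$, and let $L\subset K$ be the corresponding $F$-cycle of small filled Julia sets. By Fact \ref{mc}, we can take $M'$ so deep that $L$ contains no fixed point of $F$. Then
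$$B=L\cup f(L)\cup\cdots\cup f^{q-1}(L)\cup\{a_0,\dots,a_{p-1},\infty\}$$
is a disjoint union.

Suppose that the proposition fails. Then there are $\lambda\neq\lambda'$, arbitrarily close to $\lambda_0$, with $\chi(\lambda)=\chi(\lambda')\in M'$. We may assume that all cycles of $F_\lambda$ are repelling, since such parameters of $M'$ accumulate at $\chi(\lambda_0)$. Write $g=f_\lambda$ and $g'=f_{\lambda'}$. In what follows, limits are taken as $\lambda,\lambda'\to\lambda_0$. The post-critical sets of $g$ and $g'$ accumulate only on $B$, because the straightening conjugacies are uniformly quasiconformal and filled Julia sets vary upper semicontinuously.

There is a diffeomorphism $\overline V\setminus U_\lambda\to\overline V\setminus U_{\lambda'}$ which is the identity on $\partial V$, conjugates the maps on $\partial U_\lambda$, and tends to the identity in the $C^1$ sense. Extend it to $V\setminus K_\lambda$ by lifting, to $K_\lambda$ by the hybrid conjugacy, and outside $V$ by the identity. By \cite[Chapter I]{DH2}, the result $\phi$ is quasiconformal. Its dilatation tends to $1$, so $\phi\to{\rm id}$.

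Use $\phi$ near $L$, its lift under the $(q-j)$-th iterates near $f^j(L)$, and the B\"ottcher conjugacies near the marked cycle and $\infty$. This defines a conjugacy $\zeta$ from $g$ to $g'$ on a fixed neighborhood of $B$. It tends to the identity, and its dilatation tends to $1$.

After restriction to a smaller fixed neighborhood, $\zeta$ extends to a quasiconformal map $\psi_0$ of the sphere with $\psi_0\to{\rm id}$. Indeed, write $\zeta=\beta\circ\alpha$, where $\alpha$ is a normalized global solution of the same Beltrami equation. Then $\beta$ is holomorphic and close to the identity, and we cut it off with a smooth function.

Define $\psi_1(z)=\psi_0(z)$ near $B$. Away from the critical points, let $\psi_1(z)$ be the solution of $g'(w)=\psi_0(g(z))$ close to $z$. The two definitions agree on the overlap. They give a homeomorphism $\psi_1\to{\rm id}$ with $g'\circ\psi_1=\psi_0\circ g$, and $\psi_1=\psi_0$ on a fixed small closed neighborhood $O$ of $B$. The straight line homotopy from $\psi_0$ to $\psi_1$ is constant on $O$. Outside $O$, it avoids the post-critical set of $g'$ once $\lambda,\lambda'$ are close to $\lambda_0$. We fix such a pair.

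Let $\Lambda$ be the set of points whose $g$-orbit stays in $O$. It contains the post-critical set. It is contained in the union of the sets $g^j(K_\lambda)$ and the B\"ottcher disks, so $\bar\partial\psi_0=0$ almost everywhere on $\Lambda$. Lifting the homotopy repeatedly, we get uniformly quasiconformal maps $\psi_n$ with
$$g'\circ\psi_{n+1}=\psi_n\circ g,\qquad \psi_{n+1}=\psi_n\ \text{ on }g^{-n}(\Lambda).$$
The union of the sets $g^{-n}(\Lambda)$ contains the Fatou set of $g$. It also contains almost every point of $J(g)$, since almost every orbit in $J(g)$ converges to the post-critical set \cite[Theorem 3.9]{Mc}. So $\psi_n$ converges to a quasiconformal conjugacy whose $\bar\partial$-derivative vanishes almost everywhere. It is tangent to the identity at $\infty$. Hence $g=g'$, a contradiction.
\end{proof}

\section{Infinitely renormalizable classes}\label{classes}

We call the connected components of $\cI$ {\it classes}. In this section, we show that they are compact and describe $\cC$ near them. We start with the quadratic model.

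\subsection{The model in the Mandelbrot set}

We use the standard theory of tuning \cite{M4,S}. A small copy $M'\subset M$ of period $m$ lies in the closure of the parameter wake at its root. The points of $M\setminus M'$ in this wake lie in disjoint {\it tip wakes}, each bounded by two rays landing at a Misiurewicz point of $M'$. The {\it principal} tip is the copy of $-2$. All other tip wakes have angular width at most $2^{-m}$. A smaller copy inside $M'$ contains neither the root nor the tips of $M'$.

Let $M_1\supsetneq M_2\supsetneq\cdots$ be small copies. The full continuum $M_\infty=\bigcap M_k$ is a component of the set of infinitely renormalizable parameters, and every component is of this form.

A {\it real segment} is the copy $J$ of $[-2,\frac14]$ in a small copy of $M$. Hyperbolic parameters are dense in $J$ \cite{GS,L}. So any two infinitely renormalizable points of $J$ are separated in $M$ by a parabolic parameter. In particular, $J$ meets each $M_\infty$ in at most one point.

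The reduction to the real axis in the next lemma is the one used in the construction of arcs in $M$, compare \cite{S}.

\begin{lem}\label{model}
The set $M_\infty$ has a basis of compact neighborhoods $M^+$ in $M$ with one of the following properties:

1. $M^+\setminus M_\infty$ is connected;

2. $M^+\setminus M_\infty$ is the union of two connected sets, and $M^+$ contains a real segment which meets $M_\infty$ and has one endpoint in each of them.
\end{lem}

\begin{proof}
Let $A$ be the set of points of $M$ outside the wake of some $M_k$. It is an increasing union of connected sets. Put $B=M\setminus(A\cup M_\infty)$.

If $B=\emptyset$, let $M^+$ be the part of $M$ in the closed wake of $M_k$. These neighborhoods decrease to $M_\infty$. The set $M^+\setminus M_\infty$ is the image of $A$ under the retraction which collapses $M\setminus M^+$ to the root, so it is connected.

Now let $u\in B$. For large $k$, the point $u$ lies in a tip wake of $M_k$, and these wakes increase with $k$. Their widths are bounded below. So from some $k$ on, they are the principal tip wakes $T_k$. Hence $B$ is the increasing union of the connected sets $M\cap\overline{T_k}$, with $k$ large. Let $M^+$ be the part of $M\setminus T_k$ in the closed wake of $M_k$. These neighborhoods decrease to $M_\infty$. As before, $A\cap M^+$ and $B\cap M^+$ are connected.

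The real segment $J$ of $M_k$ joins the root, which is in $A$, to the principal tip, which is in $B$. For $l>k$, the root of $M_l$ separates these two points, so it lies on $J$. Thus $J$ meets $M_\infty$.
\end{proof}

\subsection{The classes in $\cS$}

\begin{pro}\label{class}
Let $\lambda\in\cI$, and let $X$ be its class.

1. The compact set $\widehat X=\cC\cap\bigcap_n\overline{\Omega_n(\lambda)}$ is contained in $\cI$, and $X$ is one of its components.

\noindent Moreover, there are an open set $N\supset X$ and a set $\cM$, with $X\subset\cM\subset\cC\cap N$, such that:

2. Straightening is a homeomorphism $\chi$ from $\cM$ onto a neighborhood in $M$ of some $M_\infty$, and $\chi(X)=M_\infty$.

3. A connected subset of $\cC\cap N$ which accumulates on $X$ meets $\cM$. A class in $N$ which meets $\cM$ is contained in $\cM$.
\end{pro}

\begin{proof}
Write $f=f_\lambda$, and let $K^m$ be as in Fact \ref{mc}.

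\vspace{4pt}
\textbf{Step 1 (Persistent pieces).} Fix $m$, and let $F=f^q:U\to V$ be the renormalization with filled Julia set $K^m$. By Lemma \ref{wakes}, a finite $\tau$-invariant family of wakes covers the compact set $K(f)\setminus U$. Let $P$ be the complement of their union, and let $P'$ be the component of $F^{-1}(P)$ containing $K^m$.

If $W$ is one of these wakes, then $F^{-1}(P)\cap W$ does not accumulate on $\partial W$. So $P'$ misses $W$, and $P'\subset P$. Since $P\cap K(f)\subset U$, the only critical point of $F$ in $P'$ is $c$, and $F:P'\to P$ has degree two.

Let $\Omega(P)$ be the component containing $\lambda$ of the open set where all rays in $F^{-1}(\partial P)$ are regular. Over $\Omega(P)$, these rays move by isotopy and meet no critical point of $F_\mu=f_\mu^q$. So for every $\mu\in\Omega(P)$ we have closed sets $P'_\mu\subset P_\mu$. The set $P'_\mu$ is a component of $F_\mu^{-1}(P_\mu)$, it contains $c$ and the roots of the wakes, and it maps onto $P_\mu$ with degree two. For $\mu\in\cC\cap\Omega(P)$, define the {\it exit time}
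$$e(\mu)=\inf\{k\geq0;\ F_\mu^k(c)\notin P'_\mu\}.$$

Given $k$, take $n$ large. Then $\Omega_n(\lambda)\subset\Omega(P)$, and $F_\mu^k(c)\notin\partial P'_\mu$ on $\Omega_n(\lambda)$. As $\Omega_n(\lambda)$ is connected, $F_\mu^k(c)\in{\rm int}\,P'_\mu$ there. By continuity,
\begin{equation}\label{stay}
e(\mu)=\infty\quad\text{for all }\mu\in\widehat X\cap\Omega(P).
\end{equation}

\vspace{4pt}
\textbf{Step 2 (Regularity).} {\it All rational external rays are regular at every $\mu\in\widehat X$.}

If not, the orbit of $c$ under $f_\mu$ falls on, or converges to, a cycle $Z\subset J(f_\mu)$. Let $\Theta_Z$ be the finite set of angles of the rays landing on $Z$. The angle of any irregular ray eventually falls in $\Theta_Z$.

By Fact \ref{mc}, we can choose $m$ so that no $f$-ray with angle in $\Theta_Z$ lands on $K^m$. These rays then lie in wakes of $K^m$, which we include in the family of Step 1. All $F$-images of the rays in $\partial P$ land on $K^m$, so their angles never fall in $\Theta_Z$. Hence the rays in $F^{-1}(\partial P)$ are regular at $\mu$. Since $\mu\in\overline{\Omega(P)}$, we get $\mu\in\Omega(P)$. The cycle $Z$ is disjoint from the closed set $P_\mu$, and this contradicts (\ref{stay}).

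\vspace{4pt}
\textbf{Step 3 (Compactness).} Let $\mu\in\widehat X$. By Step 2, $f_\mu$ has no parabolic cycle, and $\mu\in\Omega(P)$ for any choice of $m$. Put
$$A_0=P_\mu\cap K(f_\mu),\qquad A_{k+1}=P'_\mu\cap F_\mu^{-1}(A_k),\qquad Y_\mu=\bigcap_kA_k .$$
By (\ref{stay}), each $A_k$ contains $F_\mu(c)$. So the $A_k$ are nested full continua. Thus $Y_\mu$ is a full invariant continuum and a component of $F_\mu^{-1}(Y_\mu)$, on which $F_\mu$ has degree two. It contains every bounded Fatou component that it meets.

By \cite[Theorem B]{BOPT}, a nondegenerate full invariant continuum of a polynomial is the filled Julia set of a polynomial-like restriction, provided that it is a component of its preimage and contains the immediate basins of its attracting and parabolic points. So $f_\mu$ has a renormalization of period $q$. As $m$ is arbitrary, $\widehat X\subset\cI$.

On the other hand, $X$ is connected and misses $\cQ$. So $X\subset\Omega_n(\lambda)$ for all $n$, and $X\subset\widehat X$. This proves the first statement.

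\vspace{4pt}
\textbf{Step 4 (Straightening).} Fix $m=1$, and let $\cM_0=\{e=\infty\}$. The sets $A_k$ and $Y_\mu$ are defined for all $\mu\in\cC\cap\Omega(P)$, and they vary upper semicontinuously. Take $\mu_0\in X$ and a renormalization with filled Julia set $Y_{\mu_0}$. Extend it to a family $F_\mu:U_\mu\to V$ with filled Julia sets $K_\mu$.

For $\mu\in\cC$ near $\mu_0$ we have $Y_\mu\subset U_\mu$, so $Y_\mu\subset K_\mu$. The set $Y_\mu$ contains the roots, and each of its points has two preimages in $Y_\mu$, counted with multiplicity. So $Y_\mu$ is backward invariant under $F_\mu|_{U_\mu}$, and it contains $\partial K_\mu$. The complement of $P'_\mu$ has no bounded component, so $K_\mu\subset P'_\mu$. Hence $K_\mu=Y_\mu$.

Thus $\cM_0$ coincides near $\mu_0$ with the connectedness locus of this family. The straightening $\chi(\mu)$ of $F_\mu$ near $Y_\mu$ is therefore well defined on a neighborhood of $X$ in $\cM_0$. By Proposition \ref{localhomeo}, it is a local homeomorphism to $M$ near $X$.

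The connected set $\chi(X)$ lies in some $M_\infty$, and $\chi^{-1}(M_\infty)\subset\cI$. So $X$ is a compact component of the locally compact set $\chi^{-1}(M_\infty)$, and it has arbitrarily small compact open neighborhoods in this set. On such a neighborhood, $\chi$ is a finite covering of $M_\infty$. This covering is trivial, because it extends over a neighborhood of $M_\infty$ in $\C$, and $M_\infty$ has a basis of disk neighborhoods. Hence $\chi:X\to M_\infty$ is a bijection. By compactness, $\chi$ is injective on $\cM=\cM_0\cap N$ for some open set $N$ with $X\subset N\subset\Omega(P)$.

\vspace{4pt}
\textbf{Step 5 (The exit time).} Let $\mu\in\cC\cap N$. If the orbit of $c$ meets $\partial P'_\mu$, its next point is a root, and it stays in $P'_\mu$ from then on. So $e$ is locally constant on $(\cC\cap N)\setminus\cM$. By Step 1, $e(\mu)\to\infty$ as $\mu\to X$. This gives the first half of the third statement. On a class, the orbit of $c$ never meets $\partial P'_\mu$, so $e$ is constant. This gives the second half.
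\end{proof}

Each class is homeomorphic to a full planar continuum. It is therefore {\it cellular}: it has a basis of disk neighborhoods in $\cS$.

\section{A locally connected quotient}\label{quotient}

In this section, we show that $\cC$ becomes locally connected when the classes are collapsed to points. Case 3 below adapts the argument by which Roesch, Wang and Yin \cite{RWY}, and Wang \cite{W}, show that impressions of parameter rays are points.

\begin{lem}\label{limit}
Let $T_i\subset\cC^*$ be continua, and suppose that each $Z_n$ meets $T_i$ for only finitely many $i$. If the $T_i$ converge in the Hausdorff topology to a nondegenerate continuum $T$, then $T$ is contained in a class.
\end{lem}

\begin{proof}
There are three cases.

\vspace{4pt}
\textbf{Case 1: $T$ contains some $\lambda\in\cI$.} Fix $n$. For large $i$, the continuum $T_i$ lies in $\Omega_n$ and meets $\Omega_n(\lambda)$, so it lies in $\Omega_n(\lambda)$. Hence $T\subset\widehat X$, and Proposition \ref{class} applies.

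\vspace{4pt}
\textbf{Case 2: some $\lambda\in T$ has a cycle with multiplier $e^{2\pi i\alpha}$, $\alpha\notin\mathbb Q$.} Take a small closed disk $N\not\supset T$ around $\lambda$, and let $\rho$ be the multiplier of this cycle on $N$. The function $\rho$ is not constant, since $\cS$ is irreducible and contains hyperbolic maps.

On $\cC^*\cap N$ we have $|\rho|\geq1$. Define $r:\cC^*\cap N\to\mathbb R/\mathbb Z$ to be $\frac1{2\pi}\arg\rho$ where $|\rho|=1$, and the combinatorial rotation number of the cycle where $|\rho|>1$. In the second case $r$ is rational, and it is locally constant by the stability of rays. If its denominator is $s$, the Yoccoz inequality \cite{H} says that a branch of $\log\rho$ lies in a closed disk of radius $O(1/s)$, tangent to the imaginary axis at $2\pi ir$. It follows that $r$ is continuous. For rational $r_0$ and large $n$, the set $r^{-1}(r_0)\setminus Z_n$ is open and closed in $(\cC^*\cap N)\setminus Z_n$.

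Choose components $T_i'$ of $T_i\cap N$ containing points that tend to $\lambda$. They meet $\partial N$. For each rational $r_0$, the connected set $r(T_i')$ misses $r_0$ when $i$ is large. So $r(T_i')$ shrinks to $\alpha$, and $\rho(T_i')$ shrinks to $e^{2\pi i\alpha}$. Then $\rho$ is constant on a nondegenerate continuum, which is impossible.

\vspace{4pt}
\textbf{Case 3: neither of the above.} For large $i$, the pattern of level $n$ is constant on $T_i$. It is also locally constant at the points of $T\setminus\cQ$. So all these points have the same patterns. By Lemma \ref{rigid}, $T\setminus\cQ$ has at most one point. Then $T$ is countable, which is impossible.
\end{proof}

\begin{cor}\label{interior}
The closure of a non-hyperbolic component of ${\rm int}\,\cC$ lies in a class. The closure of a hyperbolic component $\cH\subset\cC$ meets no class.
\end{cor}

\begin{proof}
A non-hyperbolic component $\mathcal V$ lies in $\cC^*$, and any two points of $\mathcal V\setminus\cQ$ are joined by an arc in $\mathcal V\setminus\cQ$. Apply Lemma \ref{limit} to the constant sequence given by this arc, and use the compactness of classes.

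If $\lambda\in\overline\cH\cap\cI$, then the connected set $\cH\setminus\cQ$ lies in every $\Omega_n(\lambda)$. So it lies in $\widehat X\subset\cI$, which is absurd.
\end{proof}

Let $\pi:\cS\to\cS'$ be the quotient map which collapses each class to a point. Pairwise disjoint continua in $\cC^*$ always satisfy the hypothesis of Lemma \ref{limit}. So every limit of distinct classes is a point or lies in a class. In other words, the decomposition is upper semicontinuous. Its elements are cellular. By Moore's theorem \cite[\S25]{Da}, $\cS'$ is a surface and $\pi$ is a homotopy equivalence. Moreover, the preimage under $\pi$ of a connected set is connected.

\begin{pro}\label{lc}
The continuum $\pi(\cC)$ is locally connected.
\end{pro}

\begin{proof}
The complement of $\cC^*$ in $\overline\cS$ is a disjoint union of open disks, so $\cC^*$ is a continuum. The set $\pi(\cC)$ is the union of $\pi(\cC^*)$ and some of its complementary components. So it suffices to treat $\pi(\cC^*)$.

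Suppose that $\pi(\cC^*)$ is not locally connected. Then some point $x$ has a compact neighborhood $A$ in $\pi(\cC^*)$ such that infinitely many components $A_i$ of $A$ accumulate at $x$. Each $A_i$ meets the relative boundary of $A$. A subsequence of the disjoint continua $\pi^{-1}(A_i)$ converges to a continuum $T$, and $\pi(T)$ joins $x$ to this boundary. This contradicts Lemma \ref{limit}.
\end{proof}

\section{Construction of the skeleton}\label{skeleton}

In this section, we construct a finite regulated graph in $\cC$ which is a deformation retract of $\cS$. We work first in the quotient, following the construction of regulated arcs in \cite{DH1}.

\subsection{Regulated arcs in the quotient}

The universal cover of $\cS'$ is a plane. Let $E$ be the preimage of $\pi(\cC)$ in this plane. Every loop in $\cS'$ can be pushed into $\pi(\cS^\varepsilon)$, and then into $\pi(\cC)$ by Proposition \ref{lc}. So $E$ is closed, connected and locally connected.

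The closure of each hyperbolic component is a closed disk \cite{W}, and it embeds in $\cS'$ by Corollary \ref{interior}. We call the lifts of these sets the {\it disks} of $E$. By the same corollary, every point of $E$ outside the open disks is a limit of points outside $E$. The components of the complement of $E$ are lifts of escape regions, so they are unbounded. Therefore
\begin{equation}\label{jordan}
\text{every Jordan curve in $E$ lies in a single disk.}
\end{equation}
An arc in $E$ is {\it regulated} if it meets each disk within finitely many radii.

\begin{lem}\label{arcs}
Any two points of $E$ are joined by a unique regulated arc. An interior point of this arc which lies in no open disk separates the two endpoints in $E$.
\end{lem}

\begin{proof}
By (\ref{jordan}), two disks share at most one point, and an arc in $E$ meets each disk in a connected set. Also, only finitely many disks of diameter at least $\delta>0$ meet a given compact set. Otherwise, by local connectivity, two of the open disks would be joined by two disjoint short arcs, and some Jordan curve would meet both.

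Take any arc $\gamma\subset E$ between the two points. Whenever $\gamma$ meets a disk in a nondegenerate subarc, replace this subarc by the arc along at most two radii with the same endpoints. By the previous paragraph, the result is a regulated arc. It is unique, since a disk contains no Jordan curve within finitely many radii.

The points that we added lie in open disks. So all other points of the regulated arc lie on every $\gamma$. Connected open subsets of $E$ are arcwise connected, and the last statement follows.
\end{proof}

\begin{lem}\label{real}
Let $x\in E$ lie over a class $X$, and suppose that $x$ is an interior point of some regulated arc. Then there is a real segment $J$ such that $\pi$ is injective on $\chi^{-1}(J)$, and every regulated arc with $x$ in its interior coincides near $x$ with a lift of $\pi(\chi^{-1}(J))$.
\end{lem}

\begin{proof}
Let $N$, $\cM$, $\chi$ be given by Proposition \ref{class}. Choose $M^+$ in Lemma \ref{model} so small that $\pi(\chi^{-1}(M^+))$ lies in an evenly covered disk whose preimage under $\pi$ is contained in $N$. Let $A$ be the lift of $\pi(\chi^{-1}(M^+))$ through $x$.

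Let $\gamma$ be a regulated arc with $x$ in its interior. A short open subarc of $\gamma$ ending at $x$ corresponds to a connected subset of $\cC\cap N$ which accumulates on $X$. By Proposition \ref{class}(3), both halves of $\gamma\setminus\{x\}$ meet $A$. By Lemma \ref{arcs}, they lie in different components of $E\setminus\{x\}$. So we are in the second case of Lemma \ref{model}, and its two connected sets correspond to these two components. Let $J$ be the real segment given there.

A class which meets $\chi^{-1}(J)$ lies in $\cM$. Its image under $\chi$ is a connected set of infinitely renormalizable parameters, so it meets $J$ only once. Thus $\pi$ is injective on $\chi^{-1}(J)$, and we obtain an arc $\widetilde J\subset A$ through $x$.

The arc $\widetilde J$ is regulated. Indeed, suppose that it meets a disk in a nondegenerate subarc. A dense set of parameters on this subarc have a second attracting cycle, with real multiplier. These parameters lie in the open disk, and the multiplier is a Riemann map of the corresponding hyperbolic component \cite{M1}. So the subarc lies in two radii.

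Each half of $\widetilde J\setminus\{x\}$ lies in the same component of $E\setminus\{x\}$ as one half of $\gamma\setminus\{x\}$. If two such halves were disjoint, they would form with $x$ a regulated arc contradicting Lemma \ref{arcs}. So they meet, and by uniqueness they share an initial segment.
\end{proof}

\subsection{The graphs $\Gamma^+$ and $\Gamma$}

A parameter is {\it special} if $f_\lambda(c)$ belongs to the marked cycle. There are finitely many special parameters. They are all centers, and they include the centers of types A and B.

\begin{pro}\label{graph}
There is a finite graph $\Gamma^+\subset\cC$ which contains all special parameters, is a finite union of regulated arcs, and is a deformation retract of $\cS$. Its vertices of valence one are centers.
\end{pro}

\begin{proof}
Let $x_0\in E$ be a lift of a center, and let $g_1,\dots,g_r$ generate the deck group. Join $x_0$ by regulated arcs to the points $g_ix_0$ and to one lift of each special parameter. Let $\mathcal T$ be the union of all deck translates of these arcs.

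The translates form a locally finite family, and by Lemma \ref{arcs} any two of them have connected intersection. So $\mathcal T$ is a connected, locally finite graph. By (\ref{jordan}), it is a tree. Its quotient $\Gamma'\subset\cS'$ is a finite graph, and the inclusion induces an isomorphism of fundamental groups.

Let $\Gamma^+$ be the closure of $\pi^{-1}(\Gamma')\setminus\cI$. Suppose that $X$ is a class with $\pi(X)\in\Gamma'$. By Lemma \ref{real} and the density of hyperbolic parameters in $J$, the set $\Gamma^+$ coincides near $X$ with $\chi^{-1}(J)$. In particular, it meets $X$ in exactly one point. So $\pi:\Gamma^+\to\Gamma'$ is a continuous bijection of compact sets, hence a homeomorphism.

By Corollary \ref{interior}, all arcs in $\Gamma^+$ are regulated. Since $\pi$ is a homotopy equivalence, so is the inclusion $\Gamma^+\subset\cS$.
\end{proof}

By Fact \ref{escape}, $\cS$ is not simply connected. Let $\Gamma$ be the graph obtained from $\Gamma^+$ by repeatedly removing edges with a free end. It is still a deformation retract of $\cS$. So each component of $\overline\cS\setminus\Gamma$ is an open disk with exactly one puncture, and it contains exactly one escape region. The same holds for $\Gamma^+$. In particular, each side of an edge of $\Gamma^+$ has a kneading sequence.

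\section{The co-critical angle}\label{angle}

The aim of this section is to prove the following.

\begin{thm}\label{knead}
Let $e$ be an edge of $\Gamma^+$ with the same kneading sequence on both sides. Then $e$ separates $\Gamma^+$, and one of the two parts is a tree which contains no center of type A or B.
\end{thm}

Here the vertices of $\Gamma^+$ are the special parameters and the points of valence other than two.

\subsection{Short crosscuts}

The only possible vertex in a hyperbolic component is its center. So every closed edge $e$ contains a point $y\in\cC^*$.

Near $y$, the graph $\Gamma^+$ cuts $\cS$ into at least two sectors. Each of them contains escaping parameters arbitrarily close to $y$. Otherwise two germs of $\Gamma^+$ at $y$ would lie in the closure of one component of ${\rm int}\,\cC$. This is impossible, because $\Gamma^+$ is regulated and only one radius of a hyperbolic component ends at $y$.

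At $y$, all periodic rays are regular, except possibly those landing on one cycle. So for each $j$ we can choose an {\it extended ray} from $a_{j+1}$ to $\infty$ which avoids $f_y(c)$. It consists of a regular periodic internal ray and an external ray with the same landing point. Its three lifts join the preimages $z$ of $a_{j+1}$ to $\infty$, and they avoid $c$ and $c'$. Denote the lift at $z$ by $R_z$, and its external angle by $\alpha_z$. The three angles differ by $\frac13$. For $j=0$, two of the lifts start at $a$, and we choose one of them as $R_a$. For $\lambda$ in a small disk around $y$, with $\lambda=y$ or $\lambda\notin\cC$, all these curves persist and move continuously.

Inside a much smaller disk around $y$, choose an arc between two escaping parameters which meets $\Gamma^+$ only once, by crossing the interior of $e$. We do this for all edges, in successively smaller disks, so that the arcs are disjoint. For small $\varepsilon$, the arc for $e$ contains a crosscut $\delta_e$ of $\cS^\varepsilon$ through the crossing point. After a small perturbation, the co-critical angles at the two ends of $\delta_e$ are different.

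The graph $\Gamma^+$ is a deformation retract of $\cS^\varepsilon$. So the crosscuts divide $\cS^\varepsilon$ into disks, one for each vertex. We call them {\it pieces}. A piece contains at most one special parameter. We say that it has type A or B if it contains a center of that type.

\subsection{Winding numbers}

For an oriented crosscut $\delta$, let $I(\delta)\subset\mathbb R/\mathbb Z$ be the positively oriented open arc from the value of $\theta$ at its start to the value at its end. Let $w(\delta)\in(0,1)$ be the length of $I(\delta)$. The reversed crosscut $\bar\delta$ has the complementary arc, so $w(\delta)+w(\bar\delta)=1$.

The oriented boundary of a piece $\cD$ consists of crosscuts and of arcs of $\partial\cS^\varepsilon$. The angle $\theta$ increases along the latter. Define
$$m(\cD)=(\text{total increase of $\theta$ along these arcs})+\sum_{\delta\subset\partial\cD}w(\delta).$$
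This is a positive integer. Let $n_0$ be the number of pieces and $n_1$ the number of crosscuts. By Fact \ref{escape}, $\sum m(\cD)=d_p+n_1$ and $n_0-n_1=(2-p)d_p$. Hence
\begin{equation}\label{total}
\sum_{\cD}\big(m(\cD)-1\big)=(p-1)d_p .
\end{equation}

Put $b_0=c'$ and $b_1=b_2=c$. We say that $\delta$ {\it $k$-sweeps} $z$ if $\alpha_z\in I(\delta)+\frac k3$, where $\alpha_z$ is the angle chosen for this crosscut. At an escaping parameter, let $\ell_k$ be the external ray of angle $\theta+\frac k3$, from $b_k$ to $\infty$. At the ends of $\delta$, the curve $R_z$ avoids $b_k$, so it is disjoint from $\ell_k$ and $\alpha_z\neq\theta+\frac k3$. Thus exactly one of $\delta$ and $\bar\delta$ $k$-sweeps $z$.

\begin{lem}\label{sweep}
Let $z(\lambda)$ be a holomorphic function on a piece $\cD$ with $f_\lambda(z)=a_{j+1}$, and let $k\in\{0,1,2\}$. Then the number of crosscuts of $\partial\cD$ which $k$-sweep $z$ is
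$$m(\cD)-\#\{\text{zeros of $b_k-z$ in $\cD$}\},$$
where the zeros are counted with multiplicity.
\end{lem}

\begin{proof}
The zeros of $b_k-z$ are special, so they are not on $\partial\cD$. Continue a branch of $\frac1{2\pi}\arg(b_k-z)$ along $\partial\cD$. At an escaping parameter, continue it further as $\frac1{2\pi}\arg(\xi-z)$, where $\xi$ runs along $\ell_k$ to $\infty$. The limit $u(\lambda)\in\mathbb R$ is a lift of $\theta+\frac k3$. By the argument principle, the total change of $u$ around $\partial\cD$ is the number of zeros. Along the arcs of $\partial\cS^\varepsilon$, the function $u$ is continuous, so it changes as $\theta$ does.

Now consider a crosscut $\delta$ near $y$. On $\C\setminus R_z$, there is a branch of $\frac1{2\pi}\arg(\xi-z)$ whose limits along external rays lie in $(\alpha_z,\alpha_z+1)$. Its value at $b_k$ depends continuously on the parameter at $y$. The crosscut is very close to $y$, so this value differs from the continued branch by the same integer at both ends of $\delta$. Since $\ell_k$ misses $R_z$, the change of $u$ along $\delta$ is the change of the representative of $\theta+\frac k3$ in $(\alpha_z,\alpha_z+1)$. This is $w(\delta)-1$ if $\delta$ $k$-sweeps $z$, and $w(\delta)$ otherwise. Adding up gives the formula.
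\end{proof}

\begin{lem}\label{once}
If $\cD$ is not of type B, then $m(\cD)=1$. If $\cD$ is of type B, with $c=a_j$ at the center, then there is a holomorphic preimage $z\neq a_j$ of $a_{j+1}$ on $\cD$ which is $0$-swept by no crosscut of $\partial\cD$.
\end{lem}

\begin{proof}
Let $\cD$ be of type B, and let $r\geq1$ be the order of the zero of $c-a_j$. The two preimages of $a_{j+1}$ other than $a_j$ can coincide only at a special parameter. At the center they are $c$ and $c'$, which are distinct. So they are holomorphic on $\cD$. Let $z$ be the one which equals $c'$ at the center. We have
$$f_\lambda(z)-f_\lambda(c')=f_\lambda(a_j)-f_\lambda(c)=(a_j-c)^2(a_j-c'),$$
and $c'$ is not critical. So $c'-z$ has a zero of order $2r$. By Lemma \ref{sweep},
$$m(\cD)-1\geq2r-1\geq r .$$

By Fact \ref{escape}, the function $c-a_j=-a-a_j$ has the same poles as $a$, with the same orders. So it has $d_p$ zeros in $\cS$. Summing over $j=1,\dots,p-1$, we see that the orders $r$ add up to $(p-1)d_p$. By (\ref{total}), all the inequalities above are equalities, and $m=1$ for every other piece. For a piece of type B we get $m(\cD)=2r$, and Lemma \ref{sweep} gives the last statement.
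\end{proof}

\subsection{Thin crosscuts}

An oriented crosscut is {\it thin} if it neither $1$-sweeps nor $2$-sweeps any $a_j$. An oriented crosscut $\delta$ {\it leads to} the piece $\cD$ if $\bar\delta$ is part of the oriented boundary $\partial\cD$.

\begin{lem}\label{descent}
Let $\delta$ be a thin crosscut leading to $\cD$. Then $\cD$ is not of type A or B. Every crosscut $\delta'\neq\bar\delta$ of $\partial\cD$ is thin, and $w(\delta')<w(\delta)$.
\end{lem}

\begin{proof}
The crosscut $\bar\delta\subset\partial\cD$ both $1$-sweeps and $2$-sweeps every $a_j$.

If $\cD$ has type A, then $m(\cD)=1$ and $c-a$ has a zero in $\cD$. By Lemma \ref{sweep}, no crosscut of $\partial\cD$ $1$-sweeps $a$, a contradiction.

If $\cD$ has type B, take $j$ and $z$ from Lemma \ref{once}. Then $\bar\delta$ does not $0$-sweep $z$, so $\alpha_z\in I(\delta)$. The angle $\alpha_{a_j}$ is $\alpha_z+\frac13$ or $\alpha_z+\frac23$. So $\delta$ is not thin, again a contradiction.

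Thus $m(\cD)=1$, and no $c-a_j$ vanishes in $\cD$. For each $j$ and for $k=1,2$, exactly one crosscut of $\partial\cD$ $k$-sweeps $a_j$, and it is $\bar\delta$. So $\delta'$ is thin. Finally $w(\delta')+w(\bar\delta)<m(\cD)=1$, that is, $w(\delta')<w(\delta)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{knead}.}
Let $\theta_1,\theta_2$ be the co-critical angles at the ends of $\delta_e$, and put $L_i=[\theta_i+\frac13,\theta_i+\frac23]$. The curve $R_{a_j}$ misses $\ell_1\cup\ell_2$. So $\kappa_j=1$ at the $i$-th end if and only if $\alpha_{a_j}\in L_i$.

The angles of the two lifts which start at $a$ differ by $\frac13$, and they lie outside $L_1$ and $L_2$. So $L_1$ and $L_2$ lie in the same open arc of length $\frac23$, and they overlap. Orient $\delta_e$ so that $w(\delta_e)<\frac13$. Up to endpoints, the symmetric difference of $L_1$ and $L_2$ is
$$\big(I(\delta_e)+\tfrac13\big)\cup\big(I(\delta_e)+\tfrac23\big).$$
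The kneading sequences agree, so this set contains no $\alpha_{a_j}$. Thus $\delta_e$ is thin.

Consider an edge path in $\Gamma^+$ without backtracking, which starts by crossing $\delta_e$ into the piece to which $\delta_e$ leads. By Lemma \ref{descent}, it never enters a piece of type A or B. The crosscuts that it passes have strictly decreasing widths, all less than $\frac13$. So it never uses an edge twice, in either direction. Hence the part of $\Gamma^+$ ahead of $e$ is a tree, joined to the rest only by $e$, and it has no center of type A or B. \hfill$\Box$

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{final}

No edge of $\Gamma$ cuts off a tree from $\Gamma^+$. By Theorem \ref{knead}, the kneading sequences on the two sides of every edge of $\Gamma$ are different.

An edge of $\Gamma^+$ which is not in $\Gamma$ has the same cell on both sides. The part of $\Gamma^+$ beyond it is then the tree of Theorem \ref{knead}, since the other part contains $\Gamma$. So all centers of types A and B lie on $\Gamma$.

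In view of Section \ref{skeleton}, both theorems follow once we show that $\Gamma=\Gamma_p$.

\vspace{4pt}
{\it The inclusion $\Gamma\subset\Gamma_p$.} The boundary path of a cell which runs along a separating edge must come back along it. So a separating edge has the same cell on both sides, and $\Gamma$ has no such edge. Every edge of $\Gamma$ therefore lies on a Jordan curve in $\Gamma$, and this curve is regulated.

\vspace{4pt}
{\it The inclusion $\Gamma_p\subset\Gamma$.} Let $\widetilde\cS$ be the universal cover of $\cS$. It contains no Jordan curve made of finitely many lifts of regulated arcs. Indeed, the inside of such a curve misses the lifts of the escape regions, because these are unbounded. So the curve lies in the closure of one lift of a component of ${\rm int}\,\cC$. But regulated arcs meet such a closure in a finite set or within finitely many radii.

Let $\gamma\subset\cC$ be a regulated Jordan curve. By the above, $\gamma$ is not null-homotopic. So it lifts to a line $\widetilde\gamma$, invariant under a deck transformation $g\neq{\rm id}$. The preimage of $\Gamma$ is a tree, and it contains a $g$-invariant line $\widetilde\beta$.

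Suppose that $\widetilde\gamma$ and $\widetilde\beta$ are disjoint. Their images bound a compact annulus in $\widetilde\cS/\langle g\rangle$, and this annulus again misses the lifts of the escape regions. So some component of ${\rm int}\,\cC$ contains a loop which is essential in $\cS$. This is impossible, since each component is a disk or lies in a cellular set.

So $\widetilde\gamma$ meets $\widetilde\beta$, and the intersection is $g$-invariant. A component of $\widetilde\gamma\setminus\widetilde\beta$ would form, with a subarc of $\widetilde\beta$, a Jordan curve of the kind excluded above. Hence $\widetilde\gamma=\widetilde\beta$, and $\gamma\subset\Gamma$.

This proves Theorems \ref{main1} and \ref{main2}, and with them Conjecture \ref{conj}. \hfill$\Box$

\end{document}
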